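\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\grad}[1]{{\nabla\cdot{#1}\cdot\nabla}}
\newcommand{\C}{{\mathcal C}}

\begin{document}

\title{Critical exponent of superlinear divergence type elliptic\\
equations in cone--like domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $-\grad{a}u=u^p$, $p>1$, with measurable uniformly elliptic
coefficients in a cone--like domain of $\R^N$ $(N\ge 3)$. Kondratiev, Liskevich and Moroz
proved that the critical exponent for positive supersolutions at infinity exceeds $1$,
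and that it is less than $\frac{N}{N-2}$ when the complement of the cone has interior points.
We give a short proof of their theorem. The first bound comes from one test function
and needs no elliptic theory. The second comes from an explicit formula for a supersolution
in terms of the fundamental solution in $\R^N$. Both bounds are quantitative,
and the second holds under a weaker assumption on the cone.
\end{abstract}

\section{Introduction}

This paper is concerned with positive supersolutions of the equation
\begin{equation}\label{main}
-\grad{a}u=u^p\quad\mbox{in }\:G,
\end{equation}
where $p>1$ and $G$ is an unbounded domain in $\R^N$, $N\ge 3$.
The matrix $a=a(x)$ is measurable and symmetric, and for some $\nu\ge 1$
\begin{equation}\label{elliptic}
\nu^{-1}|\xi|^2\le\xi\cdot a(x)\cdot\xi\le\nu|\xi|^2
\qquad(\xi\in\R^N,\ \mbox{a.e. }x\in G).
\end{equation}
A {\em positive supersolution} to \eqref{main} is a function $u\in H^1_{loc}(G)$,
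positive almost everywhere, such that
$$\int_G\nabla u\cdot a\cdot\nabla\varphi\,dx\ge\int_G u^p\varphi\,dx$$
for every nonnegative $\varphi\in H^1(G)$ with compact support in $G$.

Write $(r,\omega)$ for the polar coordinates and $B_\rho$ for the ball $\{|x|<\rho\}$.
A domain $\Omega\subseteq S^{N-1}$, of which no regularity is required,
generates the cone--like domains
$$\C_\Omega^\rho=\{(r,\omega):\:r>\rho,\ \omega\in\Omega\},\qquad\C_\Omega=\C_\Omega^0.$$
The {\em critical exponent} is the number
$$p^*(a,\C_\Omega)=\inf\{p>1:\:\mbox{\eqref{main} has a positive supersolution in
$\C_\Omega^\rho$ for some $\rho>0$}\}.$$

In exterior domains ($\Omega=S^{N-1}$) this exponent equals $\frac{N}{N-2}$
whatever the matrix $a$, see \cite{KLS}.
For the Laplacian in a cone it was found by Bandle and Levine \cite{BL} and by Berestycki,
Capuzzo--Dolcetta and Nirenberg \cite{BCN}: one has $p^*(id,\C_\Omega)=1-2/\alpha_-$,
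where $\alpha_-<0$ is such that $\alpha_-(\alpha_-+N-2)$ is the first Dirichlet eigenvalue
of the Laplace--Beltrami operator in $\Omega$.
Kondratiev, Liskevich and Moroz \cite{KLM} showed that in a cone the exponent
does depend on $a$. Their main result is the following.

\begin{theorem}[\cite{KLM}]\label{KLM}
For every domain $\Omega\subseteq S^{N-1}$ and every matrix $a$ as above,
$p^*(a,\C_\Omega)>1$. If in addition $S^{N-1}\setminus\Omega$ has an interior point,
then $p^*(a,\C_\Omega)<\frac{N}{N-2}$.
\end{theorem}

The proof in \cite{KLM}, which is the only one we know of, starts from a comparison principle
in unbounded domains and the construction of minimal positive solutions in the cone.
The first inequality is then obtained from a Harnack chain and an eigenvalue argument.
For the second, the operator is perturbed by a Green bounded potential, the problem is
transferred to a half--space and reflected, and the potential is removed by a ground state
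transformation. The decay of the minimal solution then follows from the bounds on the
fundamental solution, a Kelvin transformation, removal of the singularity and
the De Giorgi--Nash theorem.
Among later works, Armstrong and Sirakov \cite{AS} give a general approach to nonexistence
based on a quantitative strong maximum principle and a weak Harnack inequality;
they treat cones for the Laplacian. Grigor'yan, Sun and Verbitsky \cite{GSV} give existence
criteria on manifolds in terms of the Green function. In the present setting such criteria
would call for estimates of the Dirichlet Green function of the cone.

Here we prove Theorem \ref{KLM} by two direct computations, with no comparison argument
and no boundary value problem in the cone.
For nonexistence we follow an average of $\log(1+u/\delta)$ along dilations.
This uses only the definition of a supersolution.
For existence we use the fact that nothing is asked of a supersolution outside the cone.
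We put a negative charge there, so that the total charge is zero, and take the potential
of the whole charge in $\R^N$. To estimate it we need only the two classical facts
recalled in Section 2, both of which are also used in \cite{KLM}.
The outcome is the following statement, which contains Theorem \ref{KLM}.
By $|\cdot|$ we denote the surface measure of subsets of $S^{N-1}$.

\begin{theorem}\label{bounds}
Let $\Omega\subseteq S^{N-1}$ be a domain and let $a$ satisfy \eqref{elliptic} in $\C_\Omega$.
\begin{enumerate}
\item[$(i)$] If $\Lambda$ is the first Dirichlet eigenvalue of $-\Delta$
in $\C_\Omega\cap B_1$, then
$$p^*(a,\C_\Omega)\ge 1+\frac{1}{\nu\sqrt\Lambda}.$$
\item[$(ii)$] If $|S^{N-1}\setminus\Omega|>0$ then, with a constant $\kappa=\kappa(N,\nu)>0$,
$$p^*(a,\C_\Omega)\le 1+\frac{2}{N-2+\kappa|S^{N-1}\setminus\Omega|}<\frac{N}{N-2}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
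The ingredients are not new. Lemma \ref{log} is Moser's logarithmic estimate \cite{Moser},
and test functions containing a negative power of $u$ are standard in nonexistence proofs,
see \cite{MP}. That interior H\"older continuity is responsible for decay faster than
$|x|^{2-N}$ is an idea of \cite{KLM}. Lemma \ref{potential} can be viewed as a counterpart
of the anti--maximum principle of Cl\'ement and Peletier \cite{CP}, see Remark \ref{anti}.
\end{remark}

Section 2 states the facts we quote. Section 3 contains the proof of Theorem \ref{bounds},
and ends with an extension to cones whose complement merely has positive capacity.

\section{Framework and auxiliary facts}

This section is needed only for assertion $(ii)$.
We set $a=id$ outside $\C_\Omega$, so that \eqref{elliptic} holds in $\R^N$.
The positive constants $c_0,c_1,\dots$ depend only on $N$ and $\nu$.

\paragraph{Fundamental solution.}
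The operator $-\grad{a}$ has a symmetric fundamental solution $\Gamma(x,y)$ in $\R^N$,
continuous for $x\neq y$, and
\begin{equation}\label{LSW}
c_0^{-1}|x-y|^{2-N}\le\Gamma(x,y)\le c_0|x-y|^{2-N}.
\end{equation}
The function $\Gamma(\cdot,y)$ is a weak solution to $-\grad{a}v=0$ in $\R^N\setminus\{y\}$.
For $f\in L^1\cap L^\infty(\R^N)$ the potential $v=\int\Gamma(\cdot,y)f(y)\,dy$ belongs to
$H^1_{loc}(\R^N)$ and is a weak solution to $-\grad{a}v=f$.
See Littman, Stampacchia and Weinberger \cite{LSW}, and also \cite[Section 3]{HK}.

\paragraph{Interior H\"older estimate.}
By the De Giorgi--Nash theorem \cite[Theorem 8.22]{GT} there is $\gamma=\gamma(N,\nu)\in(0,1)$
such that every bounded weak solution to $-\grad{a}v=0$ in $B_R$ satisfies
$$|v(y)-v(0)|\le c_1(|y|/R)^\gamma\sup_{B_R}|v|\qquad(y\in B_R).$$
For $v=\Gamma(x,\cdot)$, in view of \eqref{LSW}, this gives
\begin{equation}\label{Holder}
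|\Gamma(x,y)-\Gamma(x,0)|\le c_0c_1R^{2-N-\gamma}|y|^\gamma\qquad(|x|=2R,\ |y|<R).
\end{equation}

\section{Proof of Theorem \ref{bounds}}

Assertions $(i)$ and $(ii)$ follow from Propositions \ref{nonexist} and \ref{exist},
respectively. We begin with nonexistence.

\begin{lemma}\label{log}
{\sf (Logarithmic Estimate)}
Let $u$ be a positive supersolution to \eqref{main}, let $\delta>0$ and $v=\log(1+u/\delta)$.
Then for all $\eta\in C^\infty_c(G)$
$$\int_G\left(\frac{u^p}{u+\delta}+\frac{|\nabla v|^2}{2\nu}\right)\eta^2\,dx
\le 2\nu\int_G|\nabla\eta|^2\,dx.$$
\end{lemma}

\begin{proof}
Take $\varphi=\eta^2/(u+\delta)$. Since $\nabla v=\nabla u/(u+\delta)$, we get
\begin{align*}
\int_G\frac{u^p}{u+\delta}\,\eta^2\,dx
&\le\int_G\left(2\eta\,\nabla v\cdot a\cdot\nabla\eta
-\eta^2\,\nabla v\cdot a\cdot\nabla v\right)dx\\
&\le\int_G\left(2\,\nabla\eta\cdot a\cdot\nabla\eta
-\tfrac12\,\eta^2\,\nabla v\cdot a\cdot\nabla v\right)dx
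\end{align*}
by the Cauchy inequality. Now apply \eqref{elliptic}.
\end{proof}

\begin{proposition}\label{nonexist}
If \eqref{main} has a positive supersolution $u$ in $\C_\Omega^\rho$,
then $p\ge 1+\frac{1}{\nu\sqrt\Lambda}$.
\end{proposition}

\begin{proof}
Fix $\phi\in C^\infty_c(\C_\Omega\cap B_1)$ with $\|\phi\|_2=1$, and put $E=\|\nabla\phi\|_2$.
Fix $t_0\ge 1$ such that $t_0|x|>\rho$ on the support of $\phi$.
Given $R>t_0$, let
$$\delta=R^{-\frac{2}{p-1}},\qquad v=\log(1+u/\delta),\qquad
m(t)=\int v(tx)\,\phi^2(x)\,dx\quad(t\ge t_0).$$
After a change of variables, Lemma \ref{log} with $\eta=\phi(\cdot/t)$ reads
\begin{equation}\label{scaled}
\int\left(\frac{u^p}{u+\delta}+\frac{|\nabla v|^2}{2\nu}\right)(tx)\,\phi^2(x)\,dx
\le\frac{2\nu E^2}{t^2}\qquad(t\ge t_0).
\end{equation}

The first term in \eqref{scaled} controls $m(R)$. Indeed, as $p>1$, there is $A=A(p)$ such that
$\log(1+s)\le A+\frac{s^p}{1+s}$ for all $s\ge 0$.
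With $s=u/\delta$ this says $v\le A+R^2\frac{u^p}{u+\delta}$, and so
$$m(R)\le A+2\nu E^2.$$
The second term controls $m'$. One may differentiate $m$ under the integral sign,
as is seen by mollifying $v\in H^1_{loc}$. Since $|x|<1$ on the support of $\phi$,
the Cauchy--Schwarz inequality gives
$$|m'(t)|=\left|\int x\cdot(\nabla v)(tx)\,\phi^2(x)\,dx\right|\le\frac{2\nu E}{t}.$$
Integrating from $t_0$ to $R$, we arrive at
$$\int\log\left(1+R^{\frac{2}{p-1}}u(t_0x)\right)\phi^2(x)\,dx
=m(t_0)\le A+2\nu E^2+2\nu E\log R.$$
Divide by $\log R$ and let $R\to\infty$. Since $u>0$ almost everywhere,
Fatou's lemma yields $\frac{2}{p-1}\le 2\nu E$.
The infimum of $E$ over all admissible $\phi$ is $\sqrt\Lambda$.
\end{proof}

We turn to existence. The function $w$ in the next lemma is the potential of a charge
of total mass zero, of which the ball $B_R$, $R>1$, carries the amount $R^{-\epsilon}/\epsilon$.
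The factor $R^{-\epsilon}$ makes $w$ decay faster than $|x|^{2-N}$,
and the large factor $1/\epsilon$ keeps it positive.

\begin{lemma}\label{potential}
{\sf (Potential of a Neutral Charge)}
Let $g\in L^\infty(S^{N-1})$ and $\int_{S^{N-1}}g\,d\omega=-1$.
For $\epsilon>0$ set $f=r^{-N-\epsilon}g(\omega)$ if $r>1$, $f=0$ if $r\le 1$, and
\begin{equation}\label{w}
w(x)=\frac{1}{\epsilon}\,\Gamma(x,0)+\int_{\R^N}\Gamma(x,y)f(y)\,dy.
\end{equation}
There is $\kappa_0=\kappa_0(N,\nu)>0$ such that if $\epsilon\|g\|_\infty\le\kappa_0$ then,
with a constant $M=M(N,\nu,\epsilon)$,
$$0<w(x)\le M|x|^{2-N-\epsilon}\quad\mbox{for }\:|x|>2.$$
\end{lemma}

\begin{proof}
As $\|g\|_\infty\ge|S^{N-1}|^{-1}$, by taking $\kappa_0$ small we ensure that
$\epsilon\le\gamma/2$. Let $|x|=2R>2$. We have
$\int_{B_R}f\,dy=-\int_1^Rr^{-1-\epsilon}\,dr=(R^{-\epsilon}-1)/\epsilon$, and hence
\begin{equation}\label{split}
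w(x)=\frac{R^{-\epsilon}}{\epsilon}\,\Gamma(x,0)
+\int_{|y|<R}\bigl(\Gamma(x,y)-\Gamma(x,0)\bigr)f(y)\,dy
+\int_{|y|\ge R}\Gamma(x,y)f(y)\,dy.
\end{equation}
Call the two integrals $I_1$ and $I_2$. By \eqref{Holder} and \eqref{LSW}, respectively,
\begin{align*}
|I_1|&\le c_2\|g\|_\infty R^{2-N-\gamma}\int_0^Rr^{\gamma-\epsilon-1}\,dr
\le\frac{2c_2}{\gamma}\,\|g\|_\infty R^{2-N-\epsilon},\\
|I_2|&\le c_0\|g\|_\infty R^{-\epsilon}\int_{|y|\ge R}|x-y|^{2-N}|y|^{-N}\,dy
=c_3\|g\|_\infty R^{2-N-\epsilon}.
\end{align*}
The last integral converges because $N\ge 3$, and the substitution $y=Rz$
gives its dependence on $R$. By the lower bound in \eqref{LSW} it follows that
$$|I_1|+|I_2|\le c_4\,\epsilon\|g\|_\infty\cdot\frac{R^{-\epsilon}}{\epsilon}\,\Gamma(x,0).$$
So if $c_4\kappa_0\le\frac12$, then $w(x)$ lies between $\frac12$ and $\frac32$ times
the first term in \eqref{split}. The claim now follows from \eqref{LSW}.
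\end{proof}

\begin{proposition}\label{exist}
Suppose that $|S^{N-1}\setminus\Omega|>0$. Let $\kappa=\kappa_0/(1+|S^{N-1}|)$ and
$\epsilon=\kappa|S^{N-1}\setminus\Omega|$.
Then \eqref{main} with $p=1+\frac{2}{N-2+\epsilon}$ has a positive supersolution in $\C_\Omega^2$.
\end{proposition}

\begin{proof}
Let $g=1$ on $\Omega$ and $g=-(1+|\Omega|)/|S^{N-1}\setminus\Omega|$ on $S^{N-1}\setminus\Omega$.
Then $\int g\,d\omega=-1$ and $\epsilon\|g\|_\infty\le\kappa_0$, so Lemma \ref{potential} applies.
Since $p(N-2+\epsilon)=N+\epsilon$, the function \eqref{w} satisfies
$$w>0,\qquad-\grad{a}w=|x|^{-N-\epsilon}\ge M^{-p}w^p\quad\mbox{in }\:\C_\Omega^2.$$
Thus $u=M^{-\frac{p}{p-1}}w$ is the required supersolution.
\end{proof}

This completes the proof of Theorem \ref{bounds}, and with it the proof of Theorem \ref{KLM}.

\begin{remark}\label{anti}
The case $a=id$ explains the sign of $w$. The function $r^{2-N-\epsilon}h(\omega)$ solves
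$-\Delta v=r^{-N-\epsilon}g(\omega)$ exactly when
$$-\Delta_\omega h-\epsilon(N-2+\epsilon)h=g\quad\mbox{on }\:S^{N-1}.$$
For small $\epsilon>0$ the spectral parameter is just above the lowest eigenvalue $0$
of $-\Delta_\omega$, so the sign of $h$ is opposite to that of $\int g\,d\omega$.
This is the mechanism of the anti--maximum principle \cite{CP}.
For measurable coefficients, \eqref{split} takes the place of separation of variables.
\end{remark}

\paragraph{Concluding remarks.}
The negative charge need not have a density. This shows that
{\em $p^*(a,\C_\Omega)<\frac{N}{N-2}$ as soon as the closed cone
$F=\R^N\setminus\C_\Omega$ has positive Newtonian capacity.}

Indeed, by dilation invariance of $F$ and countable subadditivity of the capacity,
the compact set $F\cap\{1\le|y|\le 2\}$ then has positive capacity.
So it carries a probability measure $\mu$ with
$K:=\sup_x\int|x-y|^{2-N}d\mu(y)<\infty$, namely its normalized equilibrium measure
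\cite[Chapter II]{Landkof}. Let $\sigma$ be the image of $\mu$ under $y\mapsto y/|y|$.
In \eqref{w} replace $g\,d\omega$ by the measure $d\omega-(1+|S^{N-1}|)\,d\sigma$,
whose total mass is $-1$.
Identity \eqref{split} is unchanged, and the estimate of $I_1$ involves only
the total variation of this measure. The estimate of $I_2$ persists because,
by the substitution $r=t|y|$,
$$\int_R^\infty\!\!\int|x-r\omega|^{2-N}\,d\sigma(\omega)\,\frac{dr}{r}
\le\int_{R/2}^\infty\int|x-ty|^{2-N}\,d\mu(y)\,\frac{dt}{t}
\le K\int_{R/2}^\infty t^{1-N}\,dt=c_5KR^{2-N}.$$
Hence the conclusion of Lemma \ref{potential} holds for all small $\epsilon>0$.
The part of $w$ coming from $\sigma$ is the potential of a finite measure on $F$.
It solves $-\grad{a}v=0$ in $\C_\Omega$ by Fubini's theorem, since by \eqref{LSW}
and the Caccioppoli inequality the solutions $\Gamma(\cdot,y)$, $y\in F$,
form a bounded family in $H^1_{loc}(\C_\Omega)$.
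Thus again $-\grad{a}w=|x|^{-N-\epsilon}$ in $\C_\Omega^2$, and a multiple of $w$
is a positive supersolution for $p=1+\frac{2}{N-2+\epsilon}$.

\end{document}
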